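\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\wK}{\widehat K}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}

\title{On badly approximable matrices\\
for an interval of weights in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\wK$ be the field of formal Laurent series over any finite field,
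and let $m,n\geq 1$ with $m+n\geq 3$. We construct $m\times n$ matrices
over $\wK$ that are badly approximable, with a single constant, for all
the weights in a neighbourhood of the equal weight. They form a set of
Hausdorff dimension at least $\frac{mn}{m+n}-o(1)$ as the neighbourhood
shrinks, whereas the corresponding set over $\RR$ has dimension zero.
For pairs, this solves Schmidt's problem for an interval of weights,
and keeps the Littlewood product bounded from below along all
simultaneous approximations of exponent at least $\frac12-\eps$. The
proof follows a diagonal orbit through its returns to a cross-section,
and makes it switch between finitely many compact orbits coming from a
subfield of $\wK$ and from the Hecke neighbours of one lattice.
\end{abstract}

\section{Introduction}

This paper solves, in positive characteristic, Schmidt's problem on
weighted badly approximable points for a whole interval of weights.
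Schmidt \cite{Sch} asked whether a pair of real numbers can be badly
approximable for two different weights, and pointed out that a negative
answer would prove Littlewood's conjecture. The answer is positive by
Badziahin-Pollington-Velani \cite{BPV}, and countably many weights can
now be imposed at once \cite{An,BNY}. A counterexample to Littlewood's
conjecture would be badly approximable for all weights, which raises the
question of whether even an interval of weights can be reached. As far
as we know, no example had been found, either over $\RR$ or over the
Laurent series with coefficients in a finite field. We will construct
examples over every finite field and in every dimension.

Here is the notation needed for the statements. We fix a finite field
$\FF_q$, of any characteristic, and we write $R=\FF_q[Y]$,
$K=\FF_q(Y)$, $\wK=\FF_q((Y^{-1}))$ and $\OO=\FF_q[[Y^{-1}]]$. The
absolute value of $\wK$ is normalized by $|Y|=q$, and vectors and
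matrices are given the supremum norm. The {\it fractional part} $\{f\}$
of $f\in\wK$ is the element of $f+R$ with absolute value less than $1$.

We fix $m,n\geq 1$ such that $d=m+n\geq 3$. A {\it weight} is a
$d$-tuple $r$ of positive real numbers with
$r_1+\dots+r_m=r_{m+1}+\dots+r_d=1$. The {\it equal weight} is
$r^*=(\frac1m,\dots,\frac1m,\frac1n,\dots,\frac1n)$, and we denote by
$W_\eps$ the set of weights $r$ with $\max_i|r_i-r^*_i|\leq\eps$. For
$Q\in R^n$, let $\|Q\|_r=\max_j|Q_j|^{1/r_{m+j}}$. A matrix
$\Theta\in\Mat_{m,n}(\wK)$, with rows $\Theta_1,\dots,\Theta_m$, is {\it
$r$-badly approximable with constant $c>0$} if
$$
\forall\;Q\in R^n-\{0\},\qquad
\max_{1\leq i\leq m}\;\|Q\|_r^{\,r_i}\;|\{\Theta_iQ\}|\geq c\;.
$$

\begin{theo}\label{theo:main}
Let $\eps_0=\frac{1}{44\,mnd^3}$ and $0<\eps<\eps_0$.
\begin{enumerate}
\item[(1)] There exist $c>0$ and a compact subset of $\Mat_{m,n}(\wK)$,
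of Hausdorff dimension at least
$$
\frac{mn}{m+n}\Big(1-\frac{\eps}{\eps_0}\Big)\;,
$$
all of whose elements are $r$-badly approximable with constant $c$ for
every $r\in W_\eps$.
\item[(2)] Let $(m,n)=(2,1)$, so that $\eps_0=\frac1{2376}$. For every
pair $(f,g)$ in the above set and every $Q\in R-\{0\}$,
$$
\max\big\{|\{Qf\}|,|\{Qg\}|\big\}<c\,|Q|^{-\frac12+\eps}
\quad\Longrightarrow\quad |Q|\;|\{Qf\}|\;|\{Qg\}|\geq c^2\;.
$$
\end{enumerate}
\end{theo}

For the single weight $r^*$, the badly approximable matrices over $\wK$
have full dimension by Kristensen \cite{Kri}. The results of
\cite{BPV,An,BNY} over $\RR$ concern countable families of weights, and
do not extend to a neighbourhood. Indeed, the real analogue of Assertion
(1) is false: by Einsiedler-Katok-Lindenstrauss \cite[\S 10]{EKL}, the
real matrices that are uniformly badly approximable for an open set of
weights form a set of Hausdorff dimension zero.

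The Littlewood conjecture over $\wK$ states that
$\inf_{Q\neq0}|Q|\,|\{Qf\}|\,|\{Qg\}|=0$ for all $f,g\in\wK$.
Davenport-Lewis \cite{DL} disproved it when the field of coefficients is
infinite. It is open over finite fields (see \cite{Hof}), although its
$P$-adic variant, which concerns one series and two places, is false in
odd characteristic \cite{ANL,AB,LS}. We do not settle this conjecture,
since our neighbourhood of weights is small. Assertion (2) shows that it
cannot be proved using only the polynomials $Q$ for which both errors are
nearly as small as in Dirichlet's theorem.

\medskip
A related work is that of Paulin-Shapira \cite{PS}, which builds
on \cite{KPS}. They read continued fractions from the successive returns
of a diagonal orbit to a cross-section. They apply this to the Hecke
neighbours of a lattice with compact diagonal orbit, whose behavior is
much less rigid in positive characteristic than over $\RR$. We use
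similar objects in higher rank, in order to confine orbits instead of making
them escape.

Let $X$ be the space of $R$-lattices in $\wK^d$ and let
$H=\SL_d(\FF_q((Y^{-d})))$. Einsiedler-Lindenstrauss-Mohammadi \cite[\S
1.1]{ELM} observed that the groups defined over closed subfields give
exotic measures invariant under the diagonal group. We take a lattice $y$
whose $H$-orbit is compact, thanks to a division algebra. (Anisotropic
forms are used in a similar way in \cite{Hin} to produce badly
approximable complex numbers.) The Hecke neighbours of $y$ then give
compact orbits $X_1,\dots,X_{d^2}$ of various diagonal conjugates of $H$,
all passing through $y$.

Let $a$ be the diagonal matrix corresponding to the equal weight. If the
$a$-orbit of a lattice follows one $X_k$, there remains a small error in
the centralizer of $a$, which the neighbouring weights expand. The new
step is to remove this error by switching from one $X_k$ to the next at
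each return near $y$. A passage along $X_k$ corrects one component of the
error, and a full round of $d^2$ passages squares its size. By
exponential mixing, a passage takes a time proportional to the number of
digits corrected. The error therefore decays exponentially, and this
leaves room for an open cone of weights. The use of mixing to build
Cantor sets of bounded orbits goes back to Kleinbock-Margulis \cite{KM}.

\medskip
The construction works with any initial lattice, and we end this
introduction with the resulting dynamical statement. For
$\theta\in\RR^d$ and $\Theta\in\Mat_{m,n}(\wK)$, let
$$
a_\theta=\diag\big(Y^{\lfloor\theta_1\rfloor},\dots,
Y^{\lfloor\theta_d\rfloor}\big)\qquad{\rm and}\qquad
u_\Theta=\begin{pmatrix} I_m&\Theta\\0&I_n\end{pmatrix}\;.
$$
We consider the cone
$$
\mathcal C_\eps=\{\lambda\,(r_1,\dots,r_m,-r_{m+1},\dots,-r_d)\;:\;
\lambda\geq0,\;r\in W_\eps\}\;,
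$$
which has nonempty interior in the hyperplane $\sum_i\theta_i=0$.

\begin{theo}\label{theo:cone}
Let $x\in X$ and $0<\eps<\eps_0$. There exists a compact subset
$\mathcal K$ of $\Mat_{m,n}(\wK)$, of Hausdorff dimension at least
$\frac{mn}{d}(1-\frac{\eps}{\eps_0})$, such that
$\{a_\theta\,u_\Theta\,x:\theta\in\mathcal C_\eps,\;\Theta\in\mathcal K\}$
is relatively compact in $X$.
\end{theo}

\section{A cross-section shared by several compact orbits}
\label{sec:cross}

In this section, we construct the compact orbits $X_k$ and we describe
one return to a cross-section near their common point. We first set up
the groups involved.

Let $G=\GL_d(\wK)$, so that $g\mapsto gR^d$ identifies $G/\GL_d(R)$ with
$X$. Let $G(0)=\GL_d(\OO)$. For $\ell\geq1$, let $G(\ell)$ be its normal
subgroup of matrices congruent to the identity modulo $Y^{-\ell}$. For
every subgroup $L$ of $G$, we write $L(\ell)=L\cap G(\ell)$.

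Matrices are decomposed into blocks of sizes $m$ and $n$. We denote by
$A$ the diagonal subgroup of $G$, by $M$ the block diagonal subgroup, by
$P$ the block lower triangular subgroup, by $\pi:P\to M$ the morphism
retaining the diagonal blocks, and by $U$ the abelian group of the
matrices $u_\Theta$. We identify $U$ with $\Mat_{m,n}(\wK)$, so that its
closed balls of radius $q^{-\ell}$ are the cosets of $U(\ell)$. For
$\ell\geq 1$, let
$$
B(\ell)=A(0)\,G(\ell)\qquad{\rm and}\qquad C(\ell)=P\cap B(\ell)\;.
$$
Thus $B(\ell)$ is the group of elements of $G(0)$ that are diagonal modulo
$Y^{-\ell}$.

Let $Z=Y^d$ and $F=\FF_q((Z^{-1}))$. This closed subfield of $\wK$ has
index $d$, and $|F^\times|=q^{d\ZZ}$. Let
$$
H=\SL_d(F)\qquad{\rm and}\qquad
a=\begin{pmatrix}Z^nI_m&0\\0&Z^{-m}I_n\end{pmatrix}\in H\;.
$$
Block Gaussian elimination gives, for every $\ell\geq1$,
\begin{equation}\label{eq:factor}
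G(\ell)=P(\ell)\,U(\ell)=U(\ell)\,P(\ell)\;,
\end{equation}
and in both decompositions, the factors of an element of $H$ belong to
$H$. Conjugation by $a$ multiplies the upper right block by $Y^{d^2}$ and
the lower left block by $Y^{-d^2}$. Hence, for all $t\in\NN$ and $p\in
P(0)$,
\begin{equation}\label{eq:conj}
a^{-t}\,U(\ell)\,a^t=U(\ell+d^2t)\qquad{\rm and}\qquad
a^t\,p\,a^{-t}\in P(d^2t)\,\pi(p)\;.
\end{equation}
Moreover, $p\mapsto a^tpa^{-t}$ maps each of $P(\ell)$ and $C(\ell)$ into
itself.

\begin{theo}\label{theo:orbits}
Let $x\in X$. There exist $y\in X$ with $x\in G(1)y$, elements
$\tau_1,\dots,\tau_{d^2}$ of $A$ and $T_0\in\NN$ such that the groups
$H_k=\tau_kH\tau_k^{-1}$ and their orbits $X_k=H_k\,y$ have the following
properties.
\begin{enumerate}
\item[(1)] Every $X_k$ is compact.
\item[(2)] For all $\ell\geq1$ and $\mu\in M\cap B(\ell)$, there exist
elements $h_k\in H_k\cap M(\ell)$ such that
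$\mu\,h_1h_2\cdots h_{d^2}\in A(0)$.
\item[(3)] For all $\ell\geq1$, all integers $T\geq\max\{5\ell,T_0\}$,
all $k$ and all $z,z'\in X_k$, there exists $w\in H_k\cap U(\ell)$ such
that $a^T\,w\,z\in P(\ell)\,z'$.
\end{enumerate}
\end{theo}

Note that every $H_k$ contains $A\cap H$, and in particular $a$. We call
$C(\ell)\,y$ the {\it cross-section of level $\ell$}. It is transversal
to the $U$-orbits, by Equation \eqref{eq:factor}.

\medskip
\dem (1) {\bf Step 1 : } Let $K'=\FF_q(Z)$, whose completion at infinity
is $F$. We construct a central division algebra $D$ of degree $d$ over
$K'$ that is split both by $F$ and by $K$.

We use the following classical facts (see \cite[\S\S 31, 32]{Rei}). Every
finitely supported family of elements of $\QQ/\ZZ$ with zero sum, indexed
by the places of a global function field, is the family of local
invariants of a unique central division algebra. The degree of this
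algebra is the least common multiple of the orders of its invariants. A
finite extension of scalars multiplies each invariant by the local
degree.

Write $d=d'd''$, with $d'$ prime to $q$ and $d''$ a power of the
characteristic. Choose $f\geq1$ such that $d'$ divides $q^f-1$, and let
$\Pi\in\FF_q[Z]$ be the minimal polynomial of a generator of
$\FF_{q^f}^\times$. If $\xi$ is a root of $\Pi(Y^d)$, then $\xi^d$
generates $\FF_{q^f}^\times$. By Kummer theory, $\xi^{d''}$ has degree
$d'$ over $\FF_{q^f}$, hence $\xi$ has degree $fd'$ over $\FF_q$. Now
$\Pi(Y^d)$ is the $d''$-th power of a polynomial of degree $fd'$, which
is therefore irreducible. Thus $K$ has only one place above $\Pi$, and it
has local degree $d$. The same holds above $Z$. We take for $D$ the
algebra with invariants $\frac1d$ at $Z$, $-\frac1d$ at $\Pi$ and $0$
elsewhere.

\medskip\noindent{\bf Step 2 : } We define $y$ and the $\tau_k$. Choose
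isomorphisms $\jmath:D\otimes_{K'}F\to\Mat_d(F)$ and
$\iota:D\otimes_{K'}K\to\Mat_d(K)$. The matrices with $d$ distinct
eigenvalues in $F$ form a nonempty open subset of $\Mat_d(F)$, and
$\jmath(D)$ is dense. Up to conjugating $\jmath$ by an element of
$\GL_d(F)$, we may hence fix $\delta_0\in D$ such that $\jmath(\delta_0)$
is diagonal with distinct entries.

By the Skolem-Noether theorem over $\wK$, there exists $g\in G$ such that
$\jmath(\delta)=g\,\iota(\delta)\,g^{-1}$ for every $\delta\in D$.
Conjugating $\iota$ allows us to multiply $g$ on the right by any element
of $\GL_d(K)$, which is dense in $G$. We may therefore assume that the
lattice $y=gR^d$ satisfies $x\in G(1)y$.

The algebra $\wK[\jmath(\delta_0)]$ consists of all the diagonal matrices,
and $K[\jmath(\delta_0)]$ is dense in it. For $1\leq i\leq d$ and $0\leq
e\leq d-1$, we put $k=(i-1)d+e+1$ and we choose
$\tau_k=\tau_{i,e}\in K[\jmath(\delta_0)]$ whose $i$-th diagonal entry has
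absolute value $q^e$, the other ones having absolute value $1$.

\medskip\noindent{\bf Step 3 : } We prove that $X_k$ is compact. We have
$g^{-1}\tau_kg\in K[\iota(\delta_0)]\subset\Mat_d(K)$. Hence
$\tau_k^{-1}y=g\Lambda$ for some $R$-lattice $\Lambda$ contained in
$K^d$. In other words, $\tau_k^{-1}y$ is commensurable with $y$, that is,
is one of its Hecke neighbours.

The ring $\mathfrak D=\{\delta\in D:\iota(\delta)\Lambda\subset\Lambda\}$
is an $\FF_q[Z]$-order in $D$. Indeed, $R$ is finitely generated as an
$\FF_q[Z]$-module, and every nonzero element of $R$ divides a nonzero
element of $\FF_q[Z]$. Let $\mathfrak D^1$ be the group of elements of
$\mathfrak D$ with reduced norm $1$. Since $D$ is a division algebra, the
group $\SL_1(D)$ is anisotropic over $K'$. By the compactness criterion of
Behr and Harder (see \cite[Ch.~I, \S 3.2]{Mar}), the arithmetic subgroups
of an anisotropic semisimple group are cocompact. Thus
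$\jmath(\mathfrak D^1)$ is cocompact in $H$. As it fixes $g\Lambda$, the
orbit $H\tau_k^{-1}y$ is compact, and so is $X_k=\tau_kH\tau_k^{-1}y$.

\medskip\noindent (2) Let $E_{ij}$ be the elementary matrices. For $j\neq
i$, let $\omega_{i,j,e}$ be the quotient of the $i$-th by the $j$-th
diagonal entry of $\tau_{i,e}$, so that $|\omega_{i,j,e}|=q^e$. Since
$|F^\times|=q^{d\ZZ}$ and $[\wK:F]=d$, every $\xi\in\wK$ can be written
\begin{equation}\label{eq:basis}
\xi=\sum_{e=0}^{d-1}\xi_e\qquad{\rm with}\quad
\xi_e\in\omega_{i,j,e}\,F\quad{\rm and}\quad|\xi_e|\leq|\xi|\;.
\end{equation}

We clear the rows of $\mu$ one after the other. Assume that $\mu'\in
M\cap B(\ell)$ has no nonzero off-diagonal entry in its first $i-1$ rows.
For $j\neq i$, let $\xi_j=-\mu'_{ij}/\mu'_{ii}$. Then $|\xi_j|\leq
q^{-\ell}$, and $\xi_j=0$ unless $i$ and $j$ lie in the same block.
Decompose $\xi_j=\sum_e\xi_{j,e}$ by Equation \eqref{eq:basis}, and let
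$$
h_{i,e}=I+\sum_{j\neq i}\xi_{j,e}\,E_{ij}\;\in\;
\tau_{i,e}H\tau_{i,e}^{-1}\cap M(\ell)\;.
$$
We have $h_{i,0}\cdots h_{i,d-1}=I+\sum_{j\neq i}\xi_jE_{ij}$. Right
multiplication of $\mu'$ by this matrix kills the off-diagonal entries of
the $i$-th row. It does not change the previous rows, whose $i$-th entries
are zero. Assertion (2) follows by induction on $i$.

\medskip\noindent (3) We need an explicit rate of mixing. The argument of
the next lemma is the classical one for $\SL_2(F)\ltimes F^2$ (see
\cite[Ch.~V]{HT} in the real case). We include it in order to cover all
characteristics. It is here that we use $d\geq3$.

\begin{lemm}\label{lem:decay}
Let $\rho$ be a unitary representation of $H$ without nonzero invariant
vectors. If $s\geq1$ and $\varphi,\psi$ are fixed by $H(ds)$, then for
every $T\in\NN$,
$$
|\langle\rho(a^T)\varphi,\psi\rangle|\leq
2\,q^{(2s+1-dT)/4}\,\|\varphi\|\,\|\psi\|\;.
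$$
\end{lemm}

\dem Let $V=\{I+v_1E_{12}+v_2E_{d2}:v_1,v_2\in F\}\simeq F^2$. By the
Howe-Moore theorem \cite{HM}, the matrix coefficients of $\rho$ vanish at
infinity, so that the noncompact group $V$ fixes no nonzero vector. Given
a nontrivial character $\chi$ of $F$, the characters of $V$ are the maps
$(v_1,v_2)\mapsto\chi(\xi_1v_1+\xi_2v_2)$ with $(\xi_1,\xi_2)\in F^2$. The
spectral measure of $\rho_{\mid V}$ vanishes on $\{(0,0)\}$. Its image by
$(\xi_1,\xi_2)\mapsto\zeta=\xi_2/\xi_1$ is a projection-valued measure
$\mathsf E$ on $\PP_1(F)$.

If $h\in H$ normalizes $V$, then it acts on the characters, and
$\rho(h)\mathsf E(\Omega)\rho(h)^{-1}=\mathsf E(h\cdot\Omega)$ for every
Borel set $\Omega$. The element $a$ acts by $\zeta\mapsto Z^d\zeta$. For
$v\in F$, the element $I+vE_{1d}$ acts by $\zeta\mapsto\zeta-v$, and
$I+vE_{d1}$ acts by $\zeta^{-1}\mapsto\zeta^{-1}-v$.

Let $e=\lfloor dT/2\rfloor$, $\Omega=\{|\zeta|\leq|Z|^{-e}\}$ and
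$\Omega'=\{|\zeta^{-1}|\leq|Z|^{-e}\}$. If $e\geq s$, then $\Omega$ has
$q^{e-s}$ disjoint translates by elements $v\in F$ with
$|v|\leq|Z|^{-s}$, and the corresponding matrices $I+vE_{1d}$ fix
$\varphi$. Hence $\|\mathsf E(\Omega)\varphi\|^2\leq
q^{s-e}\|\varphi\|^2$, an inequality which is trivial if $e<s$. In the
same way, $\|\mathsf E(\Omega')\psi\|^2\leq q^{s-e}\|\psi\|^2$. Since
$a^T$ maps the complement of $\Omega$ into $\Omega'$, we have
$$
|\langle\rho(a^T)\varphi,\psi\rangle|\leq
\|\mathsf E(\Omega)\varphi\|\,\|\psi\|+
\|\varphi\|\,\|\mathsf E(\Omega')\psi\|
\leq 2\,q^{(s-e)/2}\,\|\varphi\|\,\|\psi\|\;.
$$
The lemma follows, as $e\geq(dT-1)/2$. \cqfd

\medskip
We return to Assertion (3). Let $\nu$ be the $H$-invariant probability
measure on the compact $H$-orbit $\tau_k^{-1}X_k$. The $H(0)$-orbits in it
are open, hence finite in number, and their measures are at least some
$c_0>0$. The normal subgroup $H(ds)$ of $H(0)$ has index at most
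$q^{(d^2-1)s}$. Therefore every $H(ds)$-orbit in $\tau_k^{-1}X_k$ has
measure at least $c_0\,q^{-(d^2-1)s}$.

Let $s=\lceil\ell/d\rceil+1$, so that $\ell+d\leq ds\leq\ell+2d$. Let
$z_1=\tau_k^{-1}z$ and $z_2=\tau_k^{-1}z'$, and let
$\nu_i=\nu(H(ds)z_i)$. We apply Lemma \ref{lem:decay} to the functions
$\mathbf 1_{H(ds)z_i}-\nu_i$, in the space of square integrable functions
with zero mean. This gives
$$
\nu\big(a^TH(ds)z_1\cap H(ds)z_2\big)\geq
\sqrt{\nu_1\nu_2}\;\big(c_0\,q^{-(d^2-1)s}-2\,q^{(2s+1-dT)/4}\big)\;.
$$
The right hand side is positive when $T>4ds+\frac4d\log_q\frac2{c_0}$. It
is thus positive when $T\geq4\ell+c_1$, for some integer $c_1$ that may be
chosen independent of $k$ and $\ell$. With $T_0=5c_1$, this holds for
every $T\geq\max\{5\ell,T_0\}$.

By Equation \eqref{eq:factor}, there exist $p_1\in H\cap P(ds)$ and
$w_1\in H\cap U(ds)$ such that $a^Tp_1w_1z_1\in H(ds)z_2$. Since
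$a^Tp_1a^{-T}\in H(ds)$, we have $a^Tw_1z_1=w_2p_2z_2$ for some $w_2\in
H\cap U(ds)$ and $p_2\in H\cap P(ds)$. The element
$w_3=a^{-T}w_2^{-1}a^Tw_1$ belongs to $H\cap U(ds)$ and satisfies
$a^Tw_3z_1=p_2z_2$. Finally, $\tau_k$ commutes with $a$, normalizes $U$
and $P$, and conjugates $G(ds)$ into $G(\ell)$. Hence
$w=\tau_kw_3\tau_k^{-1}$ is as required. \cqfd

\bigskip
The next result describes a passage along $X_k$, from the cross-section
back to itself. The element $h$ is the correction made during this
passage. The integer $S$ is a period of free motion, which will account
for the Hausdorff dimension.

\begin{prop}\label{prop:return}
Keep the notation of Theorem \ref{theo:orbits}. Let $\ell\geq1$,
$S\in\NN$ and $T=S+\max\{10\ell,T_0\}$. Let $1\leq k\leq d^2$, $p\in
C(\ell)$ and $h\in H_k\cap M(\ell)$. There exists a subset $\mathcal U$ of
$U(2\ell)$, with $q^{mndS}$ elements, satisfying the following properties.
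\begin{enumerate}
\item[(1)] For $0\leq s\leq S$, every coset of $U(2\ell+d^2s)$ contains at
most $q^{mnd(S-s)}$ elements of $\mathcal U$.
\item[(2)] For all $u\in\mathcal U$ and $t\in\NN$, we have
$a^t\,u\,p\,y\in C(\ell)X_k$.
\item[(3)] For every $u\in\mathcal U$, we have $a^T\,u\,p\,y=p'y$ for some
$p'\in P(2\ell)\,\pi(p)\,h\subset C(\ell)$.
\end{enumerate}
\end{prop}

\dem Let $U_s=H_k\cap U(2\ell+d^2s)=a^{-s}U_0\,a^s$. The group $H_k\cap U$
is an $F$-vector space of dimension $mn$, in which $U_0$ is an
$\FF_q[[Z^{-1}]]$-lattice and $U_s=Z^{-ds}U_0$. Hence $U_s$ has index
$q^{mnds}$ in $U_0$.

Let $w_0$ be a representative of a coset of $U_S$ in $U_0$. We apply
Theorem \ref{theo:orbits} (3), with level $2\ell$ and time $T-S$, to the
points $a^Sw_0y$ and $hy$ of $X_k$. It gives $w_1\in U_0$ such that the
element $w=a^{-S}w_1a^Sw_0$ of $U_Sw_0$ satisfies
\begin{equation}\label{eq:target}
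a^T\,w\,y\in P(2\ell)\,h\,y\;.
\end{equation}
Since $pwp^{-1}\in G(2\ell)$, Equation \eqref{eq:factor} gives $p_w\in
P(2\ell)$ and $u\in U(2\ell)$ such that
\begin{equation}\label{eq:swap}
u\,p=p_w\,p\,w\;.
\end{equation}
We define $\mathcal U$ to be the set of these elements $u$, one for each
coset.

\medskip\noindent (1) Let $u,u'$ correspond to $w,w'$. Then
$u'u^{-1}=(p_{w'}p)\,w'w^{-1}(p_wp)^{-1}$. For $\alpha,\beta\in P(0)$, the
upper right block of $\alpha\,u_\Theta\,\beta$ is obtained by multiplying
$\Theta$ by elements of $\GL_m(\OO)$ and $\GL_n(\OO)$, hence has the same
norm as $\Theta$. Therefore $w\mapsto u$ is an isometry. This gives both
the cardinality of $\mathcal U$ and Assertion (1).

\medskip\noindent (2) By Equation \eqref{eq:swap}, we have
$a^tupy=(a^tp_wp\,a^{-t})\,a^twy$. The first factor belongs to $C(\ell)$,
and $a^twy\in X_k$.

\medskip\noindent (3) Since $d^2T\geq2\ell$, Equation \eqref{eq:conj}
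gives $a^Tp_wp\,a^{-T}\in P(2\ell)\,\pi(p)$. We conclude by the previous
formula for $t=T$, by Equation \eqref{eq:target}, and by the normality of
$P(2\ell)$ in $P(0)$. \cqfd

\section{Behavior of the orbits along cones of weights}
\label{sec:cones}

In this section, we concatenate the passages given by Proposition
\ref{prop:return}. We obtain $a$-orbits that approach the union of the
sets $A(0)X_k$ exponentially fast, and we deduce Theorem \ref{theo:cone}
and Theorem \ref{theo:main}.

We fix $x\in X$, the objects given by Theorem \ref{theo:orbits}, and an
integer $b\geq1$. We put
$$
\kappa=\frac1{2d^2(b+10)}\;.
$$
The symbol $O(1)$ denotes a quantity bounded in terms of these data only.

\begin{lemm}\label{lem:cantor}
There exists a compact subset $\mathcal K$ of $U$ with the following
properties.
\begin{enumerate}
\item[(1)] For all $u\in\mathcal K$ and $t\in\NN$, there exist $k$ and an
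integer $\ell\geq1$ such that $\ell\geq\kappa t-O(1)$ and
$a^t\,u\,x\in B(\ell)X_k$.
\item[(2)] The Hausdorff dimension of $\mathcal K$ is at least
$\frac{mn}{d}\,\frac{b}{b+11}$.
\end{enumerate}
\end{lemm}

\dem The passages are indexed by $j\in\NN$ and grouped into {\it rounds}
of $d^2$ consecutive ones. The $j$-th passage has level
$\ell_j=2^{\lfloor j/d^2\rfloor}$, and follows $X_{k_j}$, where
$k_j\in\{1,\dots,d^2\}$ is congruent to $j+1$ modulo $d^2$. Let
$$
L_j=\sum_{i<j}\ell_i\;,\qquad
t_j=\sum_{i<j}\big(b\ell_i+\max\{10\ell_i,T_0\}\big)\;,\qquad
\sigma_j=2\ell_j+d^2t_j\;.
$$
Note that $t_j=(b+10)L_j+O(1)$ and $L_{j+1}\leq2d^2\ell_j$.

We construct by induction finite subsets $\mathcal V_j$ of $U$, together
with elements $p_v\in C(\ell_j)$ for $v\in\mathcal V_j$, such that
\begin{equation}\label{eq:induction}
a^{t_j}\,v\,x=p_v\,y\;.
\end{equation}
Since $x\in G(1)y=U(1)P(1)y$, there exists $v_0\in U(1)$ with $v_0x\in
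P(1)y$. We take $\mathcal V_0=\{v_0\}$.

Assume that $\mathcal V_j$ is constructed, where $j$ is a multiple of
$d^2$. Let $\ell=\ell_j$ and $v\in\mathcal V_j$. Theorem
\ref{theo:orbits} (2), applied to $\pi(p_v)$, gives elements
$h_1,\dots,h_{d^2}$, which we use for all the descendants of $v$ during
this round. Let $j\leq i<j+d^2$, and let $v'\in\mathcal V_i$ be $v$ or one
of its descendants. We apply Proposition \ref{prop:return} with $S=b\ell$,
$k=k_i$, $p=p_{v'}$ and $h=h_{k_i}$, so that $T=t_{i+1}-t_i$. The {\it
children} of $v'$ are by definition the elements
$$
v''=a^{-t_i}\,u\,a^{t_i}\,v'\qquad(u\in\mathcal U)\;,
$$
and $\mathcal V_{i+1}$ is the set of children of the elements of
$\mathcal V_i$. We have
\begin{equation}\label{eq:child}
a^{t_i+t}\,v''x=a^t\,u\,p_{v'}\,y
\end{equation}
for every $t\in\NN$. Hence Proposition \ref{prop:return} (3) gives
$p_{v''}\in P(2\ell)\,\pi(p_{v'})\,h_{k_i}\subset C(\ell)$ such that
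Equation \eqref{eq:induction} holds at the rank $i+1$. At the end of the
round, every descendant $\bar v\in\mathcal V_{j+d^2}$ of $v$ satisfies
$$
p_{\bar v}\in P(2\ell)\,\pi(p_v)\,h_1\cdots h_{d^2}\subset
P(2\ell)\,A(0)\subset C(2\ell)\;.
$$
As $\ell_{j+d^2}=2\ell$, the induction can proceed.

Every $v\in\mathcal V_j$ has $q^{mndb\ell_j}$ children, and they lie in
the ball $U(\sigma_j)v$. By Proposition \ref{prop:return} (1), they are
pairwise distinct modulo $U(\sigma_j+d^2b\ell_j)$, which contains
$U(\sigma_{j+1})$. Thus the balls $U(\sigma_j)v$ for $v\in\mathcal V_j$,
which we call the {\it balls of rank $j$}, are pairwise disjoint, and each
one contains the balls of its children. We define
$$
\mathcal K=\bigcap_{j\in\NN}\;\bigcup_{v\in\mathcal V_j}U(\sigma_j)\,v\;.
$$

\medskip\noindent (1) Let $u\in\mathcal K$ and $t_j\leq t\leq t_{j+1}$.
Write $u=u'v$ with $v\in\mathcal V_{j+1}$ and $u'\in U(\sigma_{j+1})$. By
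Equation \eqref{eq:child} and Proposition \ref{prop:return} (2), we have
$a^tvx\in C(\ell_j)X_{k_j}$. By Equation \eqref{eq:conj}, we have
$a^tu'a^{-t}\in U(2\ell_{j+1})\subset B(\ell_j)$. Hence $a^tux\in
B(\ell_j)X_{k_j}$. Furthermore,
$$
t\leq t_{j+1}\leq2d^2(b+10)\,\ell_j+O(1)=\ell_j/\kappa+O(1)\;.
$$

\medskip\noindent (2) Let $\mathfrak m$ be the probability measure on
$\mathcal K$ giving the same mass $q^{-mndbL_j}$ to all the balls of rank
$j$. Let $\mathcal B$ be a ball of radius $q^{-\sigma}$, where $\sigma$ is
an integer with $\sigma_j\leq\sigma<\sigma_{j+1}$ and $j\geq1$. Let
$$
s=\min\big\{b\ell_j,\;\lfloor(\sigma-\sigma_j)/d^2\rfloor\big\}\;.
$$
The ball $\mathcal B$ lies in a coset of $U(\sigma_j+d^2s)$. Hence it meets
at most one ball of rank $j$ and, by Proposition \ref{prop:return} (1), at
most $q^{mnd(b\ell_j-s)}$ balls of rank $j+1$. Therefore
$$
\mathfrak m(\mathcal B)\leq q^{-mnd\,(bL_j+s)}\;.
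$$
For $i\geq1$, we have $2\ell_i\leq4L_i\leq d^2L_i$, so that
$\sigma_i\leq d^2(b+11)L_i+O(1)$. If $s<b\ell_j$, then
$\sigma<\sigma_j+d^2(s+1)$. If $s=b\ell_j$, then $\sigma<\sigma_{j+1}$ and
$bL_j+s=bL_{j+1}$. In both cases,
$$
\sigma\leq d^2\,\frac{b+11}{b}\,(bL_j+s)+O(1)\;.
$$
Thus $\mathfrak m(\mathcal B)\leq
q^{-\frac{mn}{d}\frac{b}{b+11}\sigma+O(1)}$, and Assertion (2) follows
from the mass distribution principle. \cqfd

\bigskip\noindent{\bf Proof of Theorem \ref{theo:cone}. } We take
$b=\lfloor11\eps_0/\eps\rfloor-10\geq1$. By the definitions of $\eps_0$
and $\kappa$,
\begin{equation}\label{eq:choice}
2\,mnd\,\eps\leq\kappa\qquad{\rm and}\qquad
\frac b{b+11}\geq1-\frac\eps{\eps_0}\;.
\end{equation}
The set $\mathcal K$ of Lemma \ref{lem:cantor} hence has the required
dimension.

Let $u\in\mathcal K$, and let $\theta\in\mathcal C_\eps$ be given by
$\lambda\geq0$ and $r\in W_\eps$. Let $t=\lfloor\lambda/(mnd)\rfloor$. We
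have $a^t=a_{\theta^*}$, where
$$
\theta^*=mnd\,t\,(r^*_1,\dots,r^*_m,-r^*_{m+1},\dots,-r^*_d)\;.
$$
The coordinates of $\theta-\theta^*$ have sum zero, and absolute value at
most $mnd\,\eps\,t+O(1)$. By rounding down their partial sums to multiples
of $d$, we obtain $e\in(d\ZZ)^d$ with $\sum_ie_i=0$ and
$|e_i-(\theta_i-\theta_i^*)|<d$ for all $i$. Then $a_e\in A\cap H$, and
$a_\theta=a'\,a_e\,a^t$ with $a'$ in a fixed finite subset of $A$.

Let $k$ and $\ell$ be given by Lemma \ref{lem:cantor} (1). By Equation
\eqref{eq:choice}, for all $i,j$,
$$
|e_i-e_j|\leq\kappa t+O(1)\leq\ell+O(1)\;.
$$
Hence the elements of $a_eB(\ell)a_e^{-1}$ have uniformly bounded entries,
and their determinants have absolute value $1$. They thus belong to a
compact subset $\Omega$ of $G$ that does not depend on $u$ and $\theta$.
Since $a_e\in H_k$ preserves $X_k$, we have
$$
a_\theta\,u\,x\;\in\;a'\,a_e\,B(\ell)\,X_k
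\;=\;a'\,\big(a_eB(\ell)a_e^{-1}\big)X_k\;\subset\;a'\,\Omega\,X_k\;.
$$
The result follows, since the finitely many sets $a'\,\Omega\,X_k$ are
compact. \cqfd

\bigskip\noindent{\bf Proof of Theorem \ref{theo:main}. } Let $\mathcal K$
be given by Theorem \ref{theo:cone} for $x=R^d$. The norms of the nonzero
vectors of the lattices in a compact subset of $X$ have a positive lower
bound. Hence there exists $c_0\in\;]0,1]$ such that
$\max_iq^{\theta_i}|v_i|\geq c_0$ for all $\Theta\in\mathcal K$,
$\theta\in\mathcal C_\eps$ and $v\in u_\Theta R^d-\{0\}$.

For the first assertion, let $r\in W_\eps$ and $Q\in R^n-\{0\}$. Note that
$\frac1{2d}\leq r_i\leq1$ for all $i$. The vector
$$
v=(\{\Theta_1Q\},\dots,\{\Theta_mQ\},Q_1,\dots,Q_n)
$$
belongs to $u_\Theta R^d$. Define $\lambda\geq0$ by
$q^\lambda=(2/c_0)^{2d}\,\|Q\|_r$. Then
$q^{-\lambda r_{m+j}}|Q_j|\leq c_0/2$ for all $j$. Hence there exists
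$i\leq m$ such that $q^{\lambda r_i}|\{\Theta_iQ\}|\geq c_0$, and
therefore
$$
\|Q\|_r^{\,r_i}\;|\{\Theta_iQ\}|\geq c_0\,(c_0/2)^{2d}\;.
$$
This proves Assertion (1), with $c=c_0(c_0/2)^{2d}$.

For the second assertion, let $\xi_1=|Q|^{1/2}|\{Qf\}|$ and
$\xi_2=|Q|^{1/2}|\{Qg\}|$. By Assertion (1), we have
\begin{equation}\label{eq:pairs}
\max\big\{|Q|^{-\eta}\,\xi_1,\;|Q|^{\eta}\,\xi_2\big\}\geq c
\end{equation}
for every $\eta\in[-\eps,\eps]$. By symmetry, we may assume that
$\xi_1\geq\xi_2$. The hypothesis on $Q$ says that $|Q|^{-\eps}\xi_1<c$, so
that for $\eta=\eps$, the second term in Equation \eqref{eq:pairs} is the
larger one. By continuity, the two terms are equal for some
$\eta\in[0,\eps]$. Both are then at least $c$, and their product is
$|Q|\,|\{Qf\}|\,|\{Qg\}|$. \cqfd

{\small
\begin{thebibliography}{BNY}

\bibitem[AB]{AB} F.~Adiceam and D.~Badziahin. {\it On the $P(t)$-adic
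Littlewood conjecture in characteristics $\ell\equiv3\pmod 4$}. Adv.
Math. {\bf 503} (2026), 111213.

\bibitem[ANL]{ANL} F.~Adiceam, E.~Nesharim and F.~Lunnon. {\it On the
$t$-adic Littlewood conjecture}. Duke Math. J. {\bf 170} (2021),
2371--2419.

\bibitem[An]{An} J.~An. {\it Two-dimensional badly approximable vectors
and Schmidt's game}. Duke Math. J. {\bf 165} (2016), 267--284.

\bibitem[BPV]{BPV} D.~Badziahin, A.~Pollington and S.~Velani. {\it On a
problem in simultaneous Diophantine approximation: Schmidt's conjecture}.
Ann. of Math. {\bf 174} (2011), 1837--1883.

\bibitem[BNY]{BNY} V.~Beresnevich, E.~Nesharim and L.~Yang. {\it
${\rm Bad}(w)$ is hyperplane absolute winning}. Geom. Funct. Anal. {\bf
31} (2021), 1--33.

\bibitem[DL]{DL} H.~Davenport and D.~J.~Lewis. {\it An analogue of a
problem of Littlewood}. Michigan Math. J. {\bf 10} (1963), 157--160.

\bibitem[EKL]{EKL} M.~Einsiedler, A.~Katok and E.~Lindenstrauss. {\it
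Invariant measures and the set of exceptions to Littlewood's conjecture}.
Ann. of Math. {\bf 164} (2006), 513--560.

\bibitem[ELM]{ELM} M.~Einsiedler, E.~Lindenstrauss and A.~Mohammadi. {\it
Diagonal actions in positive characteristic}. Duke Math. J. {\bf 169}
(2020), 117--175.

\bibitem[Hin]{Hin} R.~Hines. {\it Badly approximable numbers over
imaginary quadratic fields}. Acta Arith. {\bf 190} (2019), 101--125.

\bibitem[Hof]{Hof} R.~Hofer. {\it Hankel matrix decompositions and digital
sequences over function fields}. Preprint, arXiv:2610.12691.

\bibitem[HM]{HM} R.~Howe and C.~Moore. {\it Asymptotic properties of
unitary representations}. J. Funct. Anal. {\bf 32} (1979), 72--96.

\bibitem[HT]{HT} R.~Howe and E.-C.~Tan. {\it Non-abelian harmonic
analysis}. Universitext, Springer, 1992.

\bibitem[KPS]{KPS} A.~Kemarsky, F.~Paulin and U.~Shapira. {\it Escape of
mass in homogeneous dynamics in positive characteristic}. J. Mod. Dyn.
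{\bf 11} (2017), 369--407.

\bibitem[KM]{KM} D.~Kleinbock and G.~Margulis. {\it Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}. Amer. Math. Soc. Transl.
{\bf 171} (1996), 141--172.

\bibitem[Kri]{Kri} S.~Kristensen. {\it Badly approximable systems of
linear forms over a field of formal series}. J. Th\'eor. Nombres Bordeaux
{\bf 18} (2006), 421--444.

\bibitem[LS]{LS} L.~Lai and J.~Sprang. {\it On the $P(t)$-adic Littlewood
conjecture in odd characteristics}. Preprint, arXiv:2606.00633.

\bibitem[Mar]{Mar} G.~Margulis. {\it Discrete subgroups of semisimple Lie
groups}. Ergeb. Math. Grenzgeb. {\bf 17}, Springer, 1991.

\bibitem[PS]{PS} F.~Paulin and U.~Shapira. {\it On continued fraction
expansions of quadratic irrationals in positive characteristic}.
arXiv:1801.10184.

\bibitem[Rei]{Rei} I.~Reiner. {\it Maximal orders}. Academic Press, 1975.

\bibitem[Sch]{Sch} W.~M.~Schmidt. {\it Open problems in Diophantine
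approximation}. In Diophantine approximations and transcendental numbers
(Luminy, 1982), Progr. Math. {\bf 31}, Birkh\"auser, 1983, 271--287.

\end{thebibliography}
}

\end{document}
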